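# Universality of potential theoretic ensembles at rough boundary points and at corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinclair and Yattselev found the boundary scaling limit of the potential theoretic ensemble of a sufficiently smooth Jordan domain. We remove the smoothness assumption. For a finite union of continua, their limit holds at every boundary point where the set is asymptotic to a half-plane, and for every charge ratio $\ell\in[0,1]$. At a corner we obtain a new universal kernel, depending only on the angle and on $\ell$. For $\ell=0$ we compute this kernel explicitly and prove that it is the limit for general planar measures under a condition at a single point.

## 1. Introduction

Let $E\subset\mathbb C$ be a nonpolar compact set with connected complement. Let $g$ be its Green function with pole at infinity, extended to a nonnegative subharmonic function on $\mathbb C$. Write $A$ for area measure, $B_R=B(0,R)$ for open discs, and $\mathcal P_N$ for the polynomials of degree less than $N$. For $N<s\le\infty$ put
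$$w_s=e^{-2sg}\quad(s<\infty),\qquad w_\infty=1_E,\qquad \|p\|_s^2=\int|p|^2w_s\,dA .$$
The potential theoretic ensemble has density proportional to $\prod_{j<k}|z_j-z_k|^2\prod_j w_s(z_j)$ on $\mathbb C^N$. It is determinantal with respect to $w_sA$, and its kernel $K_{N,s}$ is the reproducing kernel of $(\mathcal P_N,\|\cdot\|_s)$. Throughout, $s=s_N$ and $N/s\to\ell\in[0,1]$.

### Previous results

Suppose $\partial E$ is a Jordan curve with exterior conformal map $\Phi$. For $\zeta\in\partial E$ put $\tau(a)=a\Phi'(\zeta)\overline{\Phi(\zeta)}$. Sinclair and Yattselev [SY] proved, in equivalent notation, that
$$\frac1{N^2}K_{N,s}\Big(\zeta+\frac aN,\zeta+\frac bN\Big)\to\frac{|\Phi'(\zeta)|^2}{\pi}\int_0^1t(1-\ell t)\,e^{t(\tau(a)+\overline{\tau(b)})}dt. \tag{1.1}$$
They assume $s\ge N+1$ and $\partial E\in C^{1,\theta}$ with $\theta>1/2$. When $\ell=1$ they assume $\partial E\in C^{2,\theta}$ for some $\theta>0$.

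The case $s=\infty$ is due to Lubinsky [L], who also treated Stahl–Totik regular measures with a locally positive continuous density. Totik [T] found Christoffel function asymptotics on unions of smooth domains, and Simanek [Si] obtained Lubinsky's limit on certain disconnected lemniscates. More recently, Cronvall and Wennman [CW] obtained Lubinsky's kernel for normal matrix models with real-analytic potential and real-analytic hard wall. Hübner [Hü] proved expansions of weighted Bergman polynomials on $C^{k+1,\theta}$ domains, valid up to the boundary when $k+\theta>1/2$.

For domains with corners there are asymptotics of Bergman polynomials away from the corners [St1, MW], boundary estimates [St2], and free energy asymptotics [JV]. To my knowledge, the scaling limit of the kernel at a corner was not known, even for area measure on a polygon.

### New results

Fix $\alpha\in(0,2)$ and put $\gamma=2-\alpha$. Define
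$$\Omega=\{z\ne0:|\arg z|<\gamma\pi/2\},\qquad S=\mathbb C\setminus\Omega,\qquad h=\operatorname{Re}z^{1/\gamma}\text{ on }\Omega,\quad h=0\text{ on }S.$$
Thus $S$ is a closed sector of opening $\alpha\pi$.

**Definition.** The set $E$ has an *$\alpha$-corner* at $\zeta$, with direction $\nu$ ($|\nu|=1$), if the sets $E^r=(E-\zeta)/(r\nu)$ have the following properties as $r\to0$:

- each compact subset of $\Omega$ is eventually disjoint from $E^r$;
- $A(B_1\cap S\setminus E^r)\to0$.

This holds whenever a Jordan domain has one-sided tangents at $\zeta$ meeting at interior angle $\alpha\pi$. A tangent point is the case $\alpha=1$.

For a kernel $K$ write
$$K^{[r]}(z,w)=r^2K(\zeta+r\nu z,\zeta+r\nu w),$$
and put $G(r)=\max_{|z-\zeta|=r}g(z)$. Call $E$ *admissible* if it has connected complement and finitely many components, none of which is a point. In that case $g$ is continuous, $G$ is strictly increasing, and we define $\delta_t$ by $G(\delta_t)=1/t$.

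Let $\|\cdot\|_S$ be the norm of $L^2(S)$. Let $PW_c$ be the space of entire functions with
$$\|f\|_S<\infty,\qquad \limsup_{z\to\infty}|z|^{-1/\gamma}\log|f(z)|\le c .$$
Put $W_\ell=e^{-2h/\ell}$ for $\ell>0$ and $W_0=1_S$. Let $\mathcal H_\ell=PW_1\cap L^2(W_\ell A)$, with the norm of $L^2(W_\ell A)$. By Section 2 this is a Hilbert space with a reproducing kernel, which we denote by $\mathcal K_{\alpha,\ell}$.

**Theorem 1.** *Let $E$ be admissible, with an $\alpha$-corner at $\zeta$. Let $N<s\le\infty$ and $N/s\to\ell\in[0,1]$. There are scales $\rho_N\to0$ such that*
$$K_{N,s}^{[\rho_N]}\to\mathcal K_{\alpha,\ell}\quad\text{locally uniformly on }\mathbb C^2 .$$
*Moreover $w_s(\zeta+\rho_N\nu z)\to W_\ell(z)$ in $L^1_{\rm loc}$, and locally uniformly if $\ell>0$. The scales can be chosen as follows.*

*(a) If $\ell>0$, or if all components of $E$ are closed quasidisks, take $\rho_N=\delta_N$. The convergence is then uniform on any set of points $\zeta$ on which the $\alpha$-corner condition holds uniformly.*

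*(b) If $\ell=0$, take $\rho_N^2=\mathcal K_{\alpha,0}(0,0)/K_{N,s}(\zeta,\zeta)$.*

In particular, all rescaled correlation functions converge in $L^1_{\rm loc}$. The scale $\delta_N$ cannot always be used in (b), since attaching a slit to $E$ changes $g$ but not $K_{N,\infty}$.

**Theorem 2.** *Let $E$ be any compact set with connected complement and an $\alpha$-corner at $\zeta$. Let $\mu$ be a finite positive measure on $E$ such that, in total variation,*
$$|\mu-1_EA|\,(B(\zeta,r))=o(r^2)\qquad(r\to0).$$
*Let $K_N$ be the reproducing kernel of $\mathcal P_N$ in $L^2(\mu)$, and let $\rho_N^2=\mathcal K_{\alpha,0}(0,0)/K_N(\zeta,\zeta)$. Then $\rho_N\to0$ and $K_N^{[\rho_N]}\to\mathcal K_{\alpha,0}$ locally uniformly.*

No Stahl–Totik regularity is assumed, and $E$ may have infinitely many components.

**Theorem 3.** *Put $\kappa=\alpha^\alpha\gamma^\gamma$ and*
$$\phi(z)=\sum_{n\ge0}\frac{\Gamma(\alpha(n+1))}{n!^2}\,z^n .$$
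*Then*
$$\mathcal K_{\alpha,0}(z,w)=\frac\alpha\pi\int_0^{1/\kappa}\phi(tz)\overline{\phi(tw)}\,t\,dt,\qquad \mathcal K_{1,\ell}(z,w)=\frac1\pi\int_0^1t(1-\ell t)e^{t(z+\bar w)}dt .$$

For example, at a vertex of a polygon $G(r)\sim c\,r^{1/\gamma}$ for some $c>0$, so
$$K_{N,\infty}(\zeta,\zeta)\sim\frac{\alpha\,\Gamma(\alpha)^2}{2\pi\kappa^2}\,(cN)^{2\gamma}.$$

Theorem 1(a) applies uniformly along every $C^1$ Jordan curve. In the original normalization we obtain the following.

**Corollary 4.** *Let $E$ be a closed Jordan domain, $s>N$, and $\ell\in[0,1]$. If $\partial E$ is Dini-smooth, in particular if it is $C^{1,\theta}$ for any $\theta>0$, then (1.1) holds uniformly in $\zeta$. If $\partial E$ is merely rectifiable, then (1.1) holds for arclength-almost every $\zeta$, with $\Phi'(\zeta)$ the angular derivative. In both cases the convergence is locally uniform in $a,b$.*

We do not obtain rates of convergence, nor a closed formula for $\mathcal K_{\alpha,\ell}$ when both $\alpha\ne1$ and $\ell>0$.

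**Methods.** As in [CW], we identify limits by matching upper and lower extremal bounds in a space of entire functions. Rescaling by the kernel itself, in order to avoid global hypotheses, is inspired by the work of Eichinger, Lukić and Simanek [ELS] on the real line. In place of their Weyl functions we use polynomial approximation of Cauchy kernels.

We use two standard facts repeatedly. The diagonal of a reproducing kernel is $\sup\{|f(z)|^2:\|f\|\le1\}$. If the diagonals of a sequence of kernels of entire functions are locally bounded and converge pointwise, then the kernels converge locally uniformly, by Montel's theorem and polarization. Standard potential theory is taken from [R].

## 2. The model spaces

The function $h$ is continuous, homogeneous of degree $1/\gamma$, and nonincreasing in $|\arg z|$. It is nondecreasing in $\operatorname{Re}z$, because $\operatorname{Re}z^{1/\gamma-1}>0$ in $\Omega$.

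For $w\in\Omega$ put $d(w)=\operatorname{dist}(w,S)$ and $Q_w(z)=(z-w)^{-2}$. We have $\|Q_w\|_S\le\sqrt\pi/d(w)$ and $h(w)\le C|w|^{1/\gamma-1}d(w)$. Hence
$$\|Q_w\|_S\le C|w|^{1/\gamma}\qquad\text{if }h(w)\ge1. \tag{2.1}$$

**Lemma 5.** *Let $f\in L^2(S)$ be entire of order less than $2/\gamma$. Suppose $c\ge0$ and $\limsup_{x\to+\infty}x^{-1/\gamma}\log|f(x)|\le c$. Then for $a>0$,*
$$|f(z-a)|\le C_\alpha a^{-1}\|f\|_S\,e^{ch(z)}\qquad(z\in\mathbb C).$$
*In particular $f\in PW_c$.*

*Proof.* For $z\in S$ the disc $B(z-a,a\sin(\gamma\pi/2))$ lies in $S$, so the mean value inequality gives the bound on $S$.

Let $c'>c$. The function $f(\xi^\gamma-a)e^{-c'\xi}$ has order less than $2$ in $\operatorname{Re}\xi\ge0$, and is bounded on the imaginary axis and on the positive axis. By Phragmén–Lindelöf it is bounded in both quadrants. It is therefore bounded by its supremum on the imaginary axis. Let $c'\downarrow c$. ∎

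It follows that $PW_c$ and $\mathcal H_\ell$ are complete and have bounded point evaluations. By dilation, the kernel of $PW_c$ for $c>0$ is
$$\mathcal K^c(z,w)=c^{2\gamma}\mathcal K_{\alpha,0}(c^\gamma z,c^\gamma w). \tag{2.2}$$

The classical asymptotics of the Mittag-Leffler function $\mathsf E_\gamma(z)=\sum z^n/\Gamma(1+\gamma n)$ give $|\mathsf E_\gamma|\le Ce^h$ for $0<\gamma<2$ [GKMR, Ch. 3]. So the entire function $m(z)=\Gamma(1+\gamma)(\mathsf E_\gamma(z)-1)/z$ satisfies
$$m(0)=1,\qquad |m(z)|\le C(1+|z|)^{-1}e^{h(z)}. \tag{2.3}$$
Fix an integer $J\ge2+2/\gamma$. Let $\mathcal D$ be the class of entire functions satisfying
$$|f(z)|\le C(1+|z|)^{-J}e^{th(z)} \tag{2.4}$$
for some $C$ and some $t\in(0,1)$. Clearly $\mathcal D\subset\mathcal H_\ell$. Since $m(\varepsilon z)^J\in\mathcal D$ for small $\varepsilon>0$, we have $\mathcal K_{\alpha,\ell}(0,0)>0$.

**Lemma 6.** *$\mathcal D$ is dense in $\mathcal H_\ell$.*

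*Proof.* Let $f\in\mathcal H_\ell$. For $0<r<1$ and $a>0$ put $f_1(z)=f(rz-a)$ and $\theta=r^{1/\gamma}$. Lemma 5 gives $|f_1|\le Ce^{\theta h}$. Since $h(rz-a)\le\theta h(z)$,
$$\int|f_1|^2W_\ell\,dA\le\int|f_1|^2W_\ell^{\theta}\,dA\le r^{-2}\int|f|^2W_\ell\,dA .$$
Together with pointwise convergence, this gives $f_1\to f$ in norm as $r\to1$ and $a\to0$.

Now fix $r$ and $a$. For small $\varepsilon$ we have $f_1(z)m(\varepsilon z)^J\in\mathcal D$ and $|m(\varepsilon z)|^{2J}W_\ell\le CW_\ell^\theta$. These functions tend to $f_1$ in norm by dominated convergence. ∎

The next lemma will show that a space which approximates Cauchy kernels at exponential rate $c$ approximates all of $PW_c$.

**Lemma 7.** *Let $D:\Omega\to[0,\infty)$ be continuous, with $D(w)\le\|Q_w\|_S$, and with $\log D$ subharmonic or $D\equiv0$. Let $0<c<\infty$. Suppose that for each $c'\in(0,c)$ there are $\eta>0$ and $x_j\to\infty$ such that*
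$$D(x)\le\exp(-c'x^{1/\gamma})\qquad\text{for }x\in[x_j,(1+\eta)x_j]. \tag{2.5}$$
*Then for every $f\in PW_c$ and $\varepsilon>0$ there is a finite sum $F=\sum a_iQ_{w_i}$, with $w_i\in\Omega$, such that*
$$\|f-F\|_S<\varepsilon,\qquad\sum|a_i|D(w_i)<\varepsilon .$$

*Proof.* We first show that
$$D(w)\le C|w|^{1/\gamma}e^{-ch(w)}\qquad(h(w)>1). \tag{2.6}$$
Assume $D\not\equiv0$. By (2.1), the function
$$U(\xi)=-\log\frac{D((\xi+1)^\gamma)}{C|\xi+1|}$$
is nonnegative and superharmonic in $\operatorname{Re}\xi>0$. Put $c_0=\inf U(\xi)/\operatorname{Re}\xi$. We must show that $c_0\ge c$.

Suppose $c_0<c$. By (2.5), the nonnegative superharmonic function $U_1=U-c_0\operatorname{Re}\xi$ is at least $\varepsilon_0y_j$ on intervals $[y_j,(1+\eta')y_j]$, where $y_j\to\infty$ and $\varepsilon_0,\eta'>0$. The Green potential
$$\omega(\xi)=\int_1^{1+\eta'}\log\Big|\frac{\xi+y}{\xi-y}\Big|\,dy$$
is bounded and continuous. It is harmonic off $[1,1+\eta']$ and vanishes on the imaginary axis and at infinity. The minimum principle gives, with $\varepsilon_1=\varepsilon_0/\max\omega$,
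$$U_1(\xi)\ge\varepsilon_1y_j\,\omega(\xi/y_j)\longrightarrow2\varepsilon_1\log(1+\eta')\operatorname{Re}\xi .$$
This contradicts the definition of $c_0$, and (2.6) follows.

By Lemma 6 and dilation, we may assume that $f$ satisfies (2.4) with $0<t<c$. Let $P(w)=\int_{-\infty}^wf$. Integrating along the negative axis and then along a circular arc gives $|P(w)|\le C(1+|w|)^{1-J}e^{th(w)}$.

For $x>1$ let $\Gamma_x=\{(x+iy)^\gamma:y\in\mathbb R\}$. By the choice of $J$,
$$\int_{\Gamma_x}|P(w)|\,|w|^{1/\gamma}|dw|\le Ce^{tx}\int_{\mathbb R}|x+iy|^{\gamma(2-J)}dy\le Ce^{tx}.$$
Cauchy's formula in the region $\{h<x\}$ gives
$$f=\frac1{2\pi i}\int_{\Gamma_x}P(w)\,Q_w\,dw\quad\text{on }S,$$
and by (2.1) this integral converges absolutely in $L^2(S)$. By (2.6), $\int_{\Gamma_x}|P|D\,|dw|\le Ce^{(t-c)x}$. Choose $x$ large, truncate the contour, and let $F$ be a Riemann sum. ∎

## 3. Proof of Theorem 3

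Put $\Theta(\lambda)=\alpha\,\Gamma(1+\lambda)^2/\Gamma(1+\alpha\lambda)$. Then $\phi(z)=\sum_{n\ge1}nz^{n-1}/\Theta(n)$. By Stirling's formula,
$$|\Theta(\lambda)|\asymp|\kappa^{-\lambda}\Gamma(1+\gamma\lambda)|\qquad(\operatorname{Re}\lambda\ge0). \tag{3.1}$$
In particular
$$|\phi(z/\kappa)|\le C\,\mathsf E_\gamma'(|z|)\le\exp\big((1+o(1))|z|^{1/\gamma}\big)\qquad(z\to\infty). \tag{3.2}$$

For $z\in\operatorname{int}S$, that is $|\arg(-z)|<\alpha\pi/2$, we have
$$\phi(z)=\frac1{2\pi}\int_{\mathbb R}\frac{\pi y}{\sinh\pi y}\,\frac{(-z)^{-1+iy}}{\Theta(iy)}\,dy,\qquad \frac1{(1-z)^2}=\frac1{2\pi}\int_{\mathbb R}\frac{\pi y}{\sinh\pi y}\,(-z)^{-1+iy}dy. \tag{3.3}$$
The second formula is the Mellin inversion of the beta integral. For the first, sum the residues of $\pi\lambda(-z)^{\lambda-1}/(\Theta(\lambda)\sin\pi\lambda)$ at $\lambda=1,2,\dots$. This is justified because, by (3.1), on the imaginary axis and on the right half-circles $|\lambda|=n+\frac12$ the logarithm of its modulus is at most
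$$-\gamma\operatorname{Re}\lambda\,\log(|\lambda|/C_z)-\big(\alpha\pi/2-|\arg(-z)|\big)|\operatorname{Im}\lambda|+O(\log|\lambda|).$$

**An isometry.** For $u\in L^2((0,\infty),t\,dt)$ let $\hat u(y)=\int_0^\infty u(t)t^{iy}dt$, in the $L^2$ sense. Then $\frac1{2\pi}\int|\hat u|^2dy=\int|u|^2t\,dt$. Define
$$Tu(z)=\frac1{2\pi}\int_{\mathbb R}\frac{\pi y}{\sinh\pi y}\,\frac{\hat u(y)}{\Theta(iy)}\,(-z)^{-1+iy}dy,\qquad z\in\operatorname{int}S .$$
The identity $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$ gives
$$\Big|\frac{\pi y}{\Theta(iy)\sinh\pi y}\Big|^2=\frac{\pi y}{\alpha\sinh\alpha\pi y}.$$
Apply Plancherel's theorem on each ray $\arg(-z)=\theta$, and use $\int_{-\alpha\pi/2}^{\alpha\pi/2}e^{-2\theta y}d\theta=\sinh(\alpha\pi y)/y$. The result is
$$\|Tu\|_S^2=\frac\pi\alpha\int_0^\infty|u|^2t\,dt. \tag{3.4}$$

Let $V$ be the image under $T$ of the functions supported in $[0,1/\kappa]$. For such $u$, (3.3) gives
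$$Tu(z)=\int_0^{1/\kappa}u(t)\phi(tz)\,t\,dt,$$
first for $u\in C_c(0,1/\kappa)$ and then by continuity. By (3.2) and (3.4), $V$ is a closed subspace of $PW_1$, and its kernel is the first integral in Theorem 3. It remains to prove $V=PW_1$.

**Completeness.** Define $\chi$ by $\hat\chi(y)=\Theta(iy)$. By (3.3), $Q_x=T[\chi(x\,\cdot)]$ for $x>0$. Shifting the inversion contour shows that $t^a\chi(t)$ has transform $\Theta(a+iy)$ for each $a\ge0$.

The function $\chi_0(t)=-\frac d{dt}\exp(-(\kappa t)^{1/\gamma})$ satisfies $\int_0^\infty\chi_0t^\lambda dt=\kappa^{-\lambda}\Gamma(1+\gamma\lambda)$. So (3.1) and Plancherel's theorem give, uniformly in $a\ge0$,
$$\int_0^\infty|\chi|^2t^{2a+1}dt\le C\int_0^\infty\chi_0^2\,t^{2a+1}dt=C'\kappa^{-2a}2^{-2\gamma a}\Gamma(2\gamma a+2).$$

Let $D(w)$ be the distance from $Q_w$ to $V$ in $L^2(S)$. It is the norm of a holomorphic $L^2(S)$-valued function, so $\log D$ is subharmonic or $D\equiv0$. For $x\ge1$,
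$$D(x)^2=\frac{\pi}{\alpha x^2}\int_{x/\kappa}^\infty|\chi|^2t\,dt\le C\,(2x^{1/\gamma})^{-2\gamma a}\,\Gamma(2\gamma a+2).$$
Choosing $\gamma a=x^{1/\gamma}$ gives $D(x)\le Cx^C\exp(-x^{1/\gamma})$. Lemma 7 with $c=1$ shows that $V$ is dense in $PW_1$. Hence $V=PW_1$.

**The case $\alpha=1$.** Here $\kappa=1$ and $\phi(z)=e^z$. For $f(z)=\int_0^1u(t)e^{tz}t\,dt$, Plancherel's theorem on vertical lines gives
$$\int|f|^2W_\ell\,dA=\pi\int_0^1|u|^2t^2\Big(\frac1t+\frac{\ell}{1-\ell t}\Big)dt=\pi\int_0^1\frac{|u|^2\,t}{1-\ell t}\,dt .$$
The formula for $\mathcal K_{1,\ell}$ follows. ∎

## 4. The Green function and comparison of norms

**Lemma 8.** *Let $E$ be compact, with connected complement and an $\alpha$-corner at $\zeta$. Then*
$$g(\zeta+r\nu z)/G(r)\to h(z)\qquad(r\to0)$$
*locally uniformly in $z$. The convergence is uniform in $\zeta$ where the corner condition is uniform. Consequently $G(tr)/G(r)\to t^{1/\gamma}$ and $G(r)=r^{1/\gamma+o(1)}$.*

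*Proof.* Recall that $g=0$ almost everywhere on $E$. Put $a(r)=g(\zeta+r\nu)$. Harnack's inequality gives $a(2r)\le Ha(r)$ for small $r$, with $H$ depending only on $\alpha$.

Choose a compact $X\subset\Omega$ with $A(B_2\cap\Omega\setminus X)<1/(2H)$. For $r\le r_0$ we have $g(\zeta+r\nu z)\le Ca(r)$ on $X$, and $A(B_2\setminus(X\cup E^r))<1/H$. The mean value inequality on unit discs centred on $|z|=1$ gives
$$G(r)\le Ca(r)+\frac{G(2r)}{\pi H}.$$
So $q=G/a$ satisfies $q(r)\le C+q(2r)/\pi$. It is bounded on $[r_0/2,r_0]$, hence on $(0,r_0]$. Therefore $G(2r)\le CG(r)$ for small $r$. These bounds are uniform in $\zeta$ if the corner condition is, because $g$ is bounded below at any fixed positive distance from $E$.

Let $r_n\to0$, and allow $\zeta,\nu$ to depend on $n$ in the uniform case. The functions $v_n(z)=g(\zeta+r_n\nu z)/G(r_n)$ are locally bounded. A subsequence converges in $L^1_{\rm loc}$, and locally uniformly in $\Omega$, to a subharmonic $v\ge0$. This limit is harmonic in $\Omega$ and vanishes almost everywhere on $S$.

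The sector $S$ has positive density at each of its points. Upper semicontinuity and the mean value inequality therefore force $v=0$ on all of $S$. So $v$ is continuous, and the Herglotz representation in the variable $z^{1/\gamma}$ gives $v=ch$.

Hartogs' lemma [H2, Thm. 4.1.9] gives $v_n\le ch+o(1)$ locally uniformly. Since $v_n\ge0$ and $v_n\to ch$ locally uniformly in $\Omega$, the convergence is locally uniform in $\mathbb C$. Finally, $\max_{|z|=1}v_n=1$ gives $c=1$. ∎

**Lemma 9.** *Let $E$ be admissible and $t>1$. There are $C,c>0$ and $\varepsilon_N\to0$ such that the following hold for large $N$, all $p\in\mathcal P_N$, and $tN\le\sigma\le s<\infty$.*

1. $\|p\|_\sigma^2\le C(s/\sigma)\|p\|_s^2$.
2. $\int_{\{g>\eta\}}|p|^2w_s\,dA\le(e^{-cs\eta}+\varepsilon_N)\|p\|_s^2$ *for every* $\eta>0$.
3. *If the components of $E$ are closed quasidisks, then* $\|p\|_{tN}^2\le C\int_E|p|^2dA$.

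*Proof.* Let $p\ne0$. Choose $y_0$ so small that $\{0<g<3y_0\}$ is a disjoint union of ring domains, one around each component of $E$. Each is conformally an annulus on which $g$ is a multiple of $\log|w|$. Put
$$I(y)=\int_{\{g=y\}}|p|^2|\nabla g|^{-1}|dz|,\qquad0<y<3y_0 .$$
By Parseval's formula in the annuli, $I$ is a sum of exponentials with nonnegative coefficients. So $\log I$ is convex.

Cauchy's formula on $\{g=y_0\}$ gives $|p|^2\le CN^2I(y_0)$ on $\{g\le y_0-1/N\}$. By the Bernstein–Walsh inequality,
$$|p|^2\le CN^2I(y_0)\,e^{2N(g-y_0)}\qquad\text{on }\{g\ge y_0\}. \tag{4.1}$$
Thus $I(2y_0)\le e^{2N'y_0}I(y_0)$, where $N'=N+O(\log N)$ does not depend on $p$. By convexity, $I_*(y)=I(y)e^{-2N'y}$ is nonincreasing on $(0,y_0]$. Set $I_*=0$ for $y>y_0$.

Write $\sigma'=\sigma-N'$, so that $\sigma'\asymp\sigma$. By the coarea formula,
$$\int_{\{0<g\le y_0\}}|p|^2w_\sigma\,dA=\int_0^\infty I_*(y)e^{-2\sigma'y}dy=\frac1{\sigma'}\int_0^\infty I_*(y/\sigma')e^{-2y}dy. \tag{4.2}$$
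This is at least $\frac12y_0I_*(y_0)e^{-\sigma'y_0}$. By (4.1), the integral over $\{g>y_0\}$ is at most $CN^2I_*(y_0)e^{-2\sigma'y_0}$. It is therefore $o(1)$ times (4.2), uniformly in $p$ and $\sigma$.

The last integral in (4.2) is nondecreasing in $\sigma'$, which proves (1). The inequality $I_*(y+\eta)\le I_*(y)$ proves (2).

For (3), let $E_j$ be a component, $g_j$ its Green function, and $\Psi_j$ the conformal map of $\{|w|>1\}$ onto its exterior. Let $P'=p$ and write $P\circ\Psi_j=\sum_{k\le N}a_kw^k$. The strengthened Grunsky inequality for quasidisks [P1, §9.4] states that
$$\sum_{k<0}|k||a_k|^2\le q\sum_{k>0}k|a_k|^2,\qquad q=q(E_j)<1 .$$
The area formula gives $\int_{E_j}|p|^2dA=\pi\sum k|a_k|^2$. Hence
$$\int_{\mathbb C\setminus E_j}|p|^2e^{-4Ng_j}dA=\pi\sum_{k\le N}\frac{k^2|a_k|^2}{2N-k}\le\pi\sum|k||a_k|^2\le\frac{1+q}{1-q}\int_{E_j}|p|^2dA .$$
The maximum principle gives $g_j\le Cg$ near $E_j$, and away from $E$ we have $g_j\asymp g$. So $\min_jg_j\le Lg$ on $\mathbb C$ for some $L\ge t$. Summing over $j$ gives $\|p\|_{2LN}^2\le C\int_E|p|^2dA$, and (1) finishes the proof. ∎

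## 5. Proof of Theorem 1(a)

To obtain uniformity, we allow $\zeta$ and $\nu$ to depend on $N$. Put
$$u_N(z)=Ng(\zeta+\delta_N\nu z),\qquad W^N(z)=w_s(\zeta+\delta_N\nu z).$$
By Lemma 8, $u_N\to h$ locally uniformly. Together with the corner condition, this gives the asserted convergence $W^N\to W_\ell$. Also $W^N\le e^{-2u_N}$, because $s>N$.

The kernel $K_{N,s}^{[\delta_N]}$ reproduces $\mathcal P_N$ in $L^2(W^NA)$. Let $k_N$ be its diagonal.

**Upper bound.** Let $p_N\in\mathcal P_N$ have norm at most one in $L^2(W^NA)$. For every $t>1$ and large $N$,
$$\int|p_N|^2e^{-2tu_N}dA\le C_t .$$
This is immediate if $s\le tN$. Otherwise it follows from Lemma 9(1) when $\ell>0$, and from Lemma 9(3) for quasidisks.

So $k_N$ is locally bounded and $(p_N)$ is a normal family. Any limit $f$ satisfies $\int|f|^2W_\ell\,dA\le1$, and $\int|f|^2e^{-2th}dA<\infty$ for all $t>1$. The mean value inequality on unit discs gives $f\in PW_1$. Choosing $p_N$ extremal at $z$, we obtain
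$$\limsup k_N(z)\le\mathcal K_{\alpha,\ell}(z,z).$$

**Lower bound.** We prove, for every admissible $E$ and every $\ell\in[0,1]$, that
$$\liminf k_N(z)\ge\mathcal K_{\alpha,\ell}(z,z). \tag{5.1}$$

We use Hörmander's estimate [H1, Lemma 4.4.1] in the following form, obtained by the usual regularization. Suppose $\varphi$ is continuous and subharmonic on $\mathbb C$, and $\Delta\varphi\ge c>0$ near the support of $\omega\in C_c^\infty$. Then $\bar\partial v=\omega$ has a solution with
$$\int|v|^2e^{-\varphi}dA\le Cc^{-1}\int|\omega|^2e^{-\varphi}dA,$$
where $C$ is an absolute constant.

Consider the subharmonic function
$$\psi(z)=4\log|m(\varepsilon z)|+\log(1+|z|^2)+C_0 .$$
Fix $\varepsilon$ so small that $m(\varepsilon z)\neq0$ on $\overline B_3$ and $2\varepsilon^{1/\gamma}\le1$. Then fix $C_0$ so large that $\psi>2h+1$ on $\overline B_3$. By (2.3), $\psi-2h\to-\infty$ at infinity. Choose $L>3$ with $\psi<2h-1$ on $|z|=L$.

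Let $f\in\mathcal D$, with $t<1$ as in (2.4). Fix $R$ so large that $t+R^{-1/\gamma}\le1$. The functions $\tilde u_N(z)=R^{-1/\gamma}u_N(Rz)$ tend to $h$ locally uniformly. Define
$$\psi_N=\max(\psi,2\tilde u_N)\ \text{ in }B_L,\qquad\psi_N=2\tilde u_N\ \text{ elsewhere}.$$
For large $N$ this function is continuous and subharmonic, and equals $\psi$ on $B_3$. Hence $\varphi_N(z)=2tu_N(z)+\psi_N(z/R)$ satisfies
$$2tu_N\le\varphi_N\le2u_N+C\ \text{ on }\mathbb C,\qquad\Delta\varphi_N\ge cR^{-2}\ \text{ on }B_{3R},$$
with constants independent of $R$ and $N$.

Let $0\le\theta_R\le1$ be a smooth cutoff, equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\bar\partial\theta_R|\le C/R$. Solve $\bar\partial v_N=f\,\bar\partial\theta_R$ with the weight $\varphi_N$. Then
$$\limsup_{N\to\infty}\int|v_N|^2e^{-2u_N}dA\le C\int_{|z|>R}|f|^2e^{-2th}dA\le C_fR^{-2}. \tag{5.2}$$

The function $p_N=\theta_Rf-v_N$ is entire and belongs to $L^2(e^{-2u_N}A)$. Since $u_N=N\log|z|+O(1)$ at infinity, $p_N\in\mathcal P_N$. As $W^N\le e^{-2u_N}$, (5.2) gives
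$$\limsup\|p_N\|_{L^2(W^NA)}\le\|f\|_{\mathcal H_\ell}+C/R .$$
Moreover $v_N$ is holomorphic in $B_R$. So for fixed $z$ and $R>|z|+1$, (5.2) gives $\limsup|p_N(z)-f(z)|\le C_{f,z}/R$.

Letting $R\to\infty$, we get $\liminf k_N(z)\ge|f(z)|^2/\|f\|^2_{\mathcal H_\ell}$ for $f\neq0$. Lemma 6 now gives (5.1), and Theorem 1(a) follows. ∎

## 6. Proofs of Theorems 2 and 1(b)

Here the correct scale is not known in advance. We select it by maximizing a growth ratio, in the spirit of Pólya peaks. Fix
$$\beta=\frac3{2\gamma}\in\Big(\frac1\gamma,\frac2\gamma\Big).$$

**Proposition 10.** *Let $\mu_n$ be compactly supported finite positive measures with the following properties.*

- *(S1) $|\mu_n-1_SA|(B_R)\to0$ for every $R$.*
- *(S2) Each compact subset of $\Omega$ is eventually disjoint from $\operatorname{supp}\mu_n$.*
- *(S3) $\mu_n(B_R)\le CR^2$ for all $n$ and all $R\ge1$.*

*Let $K_n$ be the kernel of $\mathcal P_{N_n}$ in $L^2(\mu_n)$, let $k_n$ be its diagonal, and put $M_n(r)=\max_{|z|=r}\log(r^2k_n(z))$. Suppose that*
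$$M_n(r)\le M_n(1)\,r^\beta\qquad\text{for all }r>0. \tag{6.1}$$
*Then a subsequence of $K_n$ converges locally uniformly to $\mathcal K^c$, for some $0<c<\infty$.*

*Proof.* Unmarked norms are those of $L^2(\mu_n)$. Let $\Pi_n$ be the orthogonal projection onto $\mathcal P_{N_n}$. Put $d_n(w)=\operatorname{dist}(w,\operatorname{supp}\mu_n)$, so that $\liminf d_n\ge d$ by (S2).

Put $m_n=M_n(1)$. By the maximum principle, $m_n+2\log r\le m_nr^\beta$ for $r>1$. Hence $m_n\ge2/\beta$.

**Step 1: three inequalities.** Let $d_n(w)>0$. Choosing an orthonormal basis in which all elements but one vanish at $w$, we find
$$\partial\bar\partial\log k_n(w)=k_n(w)^{-1}\sup\{|p'(w)|^2:\|p\|\le1,\ p(w)=0\}.$$
For such $p$, the polynomial $p(z)/(z-w)$ has norm at most $1/d_n(w)$ and takes the value $p'(w)$ at $w$. Therefore
$$0\le\Delta\log k_n(w)\le4/d_n(w)^2. \tag{6.2}$$

Let $q_w=K_n(\cdot,w)/k_n(w)$ and $P_w(z)=(1-q_w(z))/(z-w)$. Then $P_w\in\mathcal P_{N_n}$ and $\|q_w\|=k_n(w)^{-1/2}$, so
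$$\|(\cdot-w)^{-1}-P_w\|\le d_n(w)^{-1}k_n(w)^{-1/2}. \tag{6.3}$$

Finally, suppose that points $w_1,w_2$, depending on $n$, stay in a compact subset of $\Omega$, and that $|w_1-w_2|$ and $k_n(w_i)$ are bounded below. By (6.3), (S2) and (S3), the polynomial $P=P_{w_1}-P_{w_2}$ has bounded norm. We have the identity
$$w_1-w_2=(z-w_1)(z-w_2)P(z)+(z-w_2)q_{w_1}(z)-(z-w_1)q_{w_2}(z).$$
Each of $P,q_{w_1},q_{w_2}$ is at most $Ck_n(z)^{1/2}$ in modulus at $z$. So the existence of such a pair implies, for large $n$,
$$k_n(z)\ge C^{-1}(1+|z|)^{-4}\qquad(z\in\mathbb C). \tag{6.4}$$

**Step 2: $m_n$ is bounded.** Suppose that $m_n\to\infty$ along a subsequence. By (6.1) and the maximum principle, $\log k_n\le2^\beta m_n$ on $B_2$. Choose $z_n$ with $|z_n|=1$, and $p_n$ of norm one, such that $\log|p_n(z_n)|^2=m_n$.

By (S1), the absolutely continuous part of $\mu_n$ has density at least $1/2$ on $S\cap B_2$ outside a set of area $o(1)$. Using $\log^+x\le x$, we get
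$$\int_{S\cap B_2}\log^+|p_n|^2dA\le2+o(m_n).$$
Choose a compact $X\subset\Omega\cap B_2$ with $A(\Omega\cap B_2\setminus X)\le2^{-\beta}$. The mean value inequality on $B(z_n,1)$ gives
$$\pi m_n\le o(m_n)+m_n+\int_X\log^+k_n\,dA .$$
The last integral therefore exceeds $2m_n$ for large $n$. Since $A(X)\le4\pi$, the set $\{w\in X:\log k_n(w)\ge m_n/(4\pi)\}$ has area at least $2^{-\beta}$. It contains two uniformly separated points, so (6.4) holds.

The functions $m_n^{-1}\log k_n$ are now locally bounded. By (6.2), their Laplacians tend to zero locally uniformly in $\Omega$. So a subsequence converges locally uniformly in $\Omega$ to a harmonic function $v$ with
$$0\le v(z)\le|z|^\beta,\qquad\max_Xv\ge1/(4\pi).$$
Thus $v>0$. Harnack's inequality in the half-plane variable $z^{1/\gamma}$ gives $v(x)\ge v(1)x^{1/\gamma}$ for $0<x<1$. This contradicts $v(x)\le x^\beta$ as $x\to0$.

**Step 3: a limit and its growth.** By Step 2 and (6.1), a subsequence of $K_n$ converges locally uniformly. The diagonal $k$ of the limit satisfies $\log k(z)\le C(1+|z|)^\beta$.

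The function $k$ is real analytic, and $k\not\equiv0$ because $m_n>0$. So $k$ is positive at two points of $\Omega$, and (6.4) holds. Passing to the limit in (6.4) and (6.2) gives
$$k(z)\ge C^{-1}(1+|z|)^{-4}\ \text{ on }\mathbb C,\qquad0\le\Delta\log k\le4/d^2\ \text{ on }\Omega .$$
Define
$$c=\limsup_{x\to+\infty}\frac{\log k(x)}{2x^{1/\gamma}}\in[0,\infty].$$

On $B(x,d(x)/2)$, the function $\log k$ differs from a harmonic function by at most $1$. For large $x$ it is at least $-C\log x$ there. Since $d(x)$ is proportional to $x$, Harnack's inequality gives, for small $\eta$,
$$\log k(w)\ge(1-C\eta)\log k(x)-C\log x\qquad(|w-x|\le2\eta x). \tag{6.5}$$

**Step 4: the lower bound for $k$.** By (S1)–(S3), $\|F\|\to\|F\|_S$ for every finite combination $F$ of the functions $Q_w$, $w\in\Omega$.

The functions $\langle(I-\Pi_n)Q_w,Q_{w'}\rangle$ are holomorphic in $(w,\overline{w'})$ and locally bounded on $\Omega^2$. Passing to a subsequence, we may assume that
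$$\|(I-\Pi_n)Q_w\|\to D(w)$$
locally uniformly in $\Omega$. Then $D$ is continuous, $D(w)\le\|Q_w\|_S$, and $\log D$ is subharmonic or $D\equiv0$.

Since $Q_w=\partial_w(\cdot-w)^{-1}$, Cauchy's estimate and (6.3) give, for large $x$,
$$D(x)\le\max_{|w-x|=1}k(w)^{-1/2}.$$
By (6.5) and the definition of $c$, condition (2.5) holds for every $c'\in(0,c)$.

Let $c_1\in(0,c]$ be finite, let $f\in PW_{c_1}$, and let $\varepsilon>0$. Take $F$ from Lemma 7 and put $p_n=\Pi_nF$. Then
$$\limsup\|p_n\|\le\|f\|_S+\varepsilon,\qquad\limsup\|p_n-F\|\le\varepsilon .$$
A subsequence of $p_n$ converges locally uniformly to an entire function $f_\varepsilon$. Using (S1) for the second inequality, we obtain
$$|f_\varepsilon|^2\le(\|f\|_S+\varepsilon)^2k,\qquad\|f_\varepsilon-f\|_S\le2\varepsilon .$$
By normality, $f_\varepsilon\to f$ locally uniformly on $\mathbb C$ as $\varepsilon\to0$. Hence $|f|^2\le\|f\|_S^2\,k$, and so
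$$\mathcal K^{c_1}(z,z)\le k(z). \tag{6.6}$$
By (2.2), $\mathcal K^{c_1}(0,0)\to\infty$ as $c_1\to\infty$. Thus $c<\infty$.

**Step 5: the upper bound for $k$.** Fix $z$, and let $f$ be a limit of norm-one polynomials that are extremal at $z$. Then $|f(z)|^2=k(z)$, $\|f\|_S\le1$, and $|f|^2\le k$ everywhere.

Since $\beta<2/\gamma$, Lemma 5 gives $f\in PW_c$. Hence $k(z)\le\mathcal K^{c_2}(z,z)$ for every $c_2>c$. By (2.2), $c=0$ would force $k\equiv0$. So $c>0$, and letting $c_2\downarrow c$ and using (6.6) gives $k(z)=\mathcal K^c(z,z)$. ∎

### Proof of Theorem 2

We need two crude estimates:
$$\liminf_{N\to\infty}\frac{\log K_N(w,w)}N\ge2g(w)\quad(w\notin E),\qquad\log K_N(z,z)\le CN\log(2+|z|)\quad(z\in\mathbb C). \tag{6.7}$$
For the first, test with the Fekete polynomials $F_n$ of $E$. They satisfy $(|F_n(w)|/\max_E|F_n|)^{1/n}\to e^{g(w)}$ [R, §5.5].

For the second, choose a compact set $X$ of positive area on which $\mu\ge A/2$. A polynomial of norm one satisfies $|p|^2\le4/A(X)$ on a compact subset of $X$ of area at least $A(X)/2$. That subset has capacity at least $(A(X)/2\pi)^{1/2}$, so its Green function is at most $C\log(2+|z|)$. The Bernstein–Walsh inequality gives the claim.

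Put
$$M_N(r)=\max_{|z-\zeta|=r}\log\big(r^2K_N(z,z)\big).$$
This function is continuous and increasing. It tends to $-\infty$ at $0$ and is asymptotic to $2N\log r$ at infinity. So $M_N(r)/r^\beta$ attains a positive maximum at some $R_N$.

We claim that $R_N\to0$. By (6.7), for each small fixed $r$,
$$\liminf_{N\to\infty}\frac{M_N(R_N)}{NR_N^\beta}\ge\frac{2g(\zeta+r\nu)}{r^\beta}.$$
By Lemma 8 the right side tends to infinity as $r\to0$. On the other hand, (6.7) bounds $M_N(r)/(Nr^\beta)$ uniformly in $N$ and in $r\ge r_0$, for each $r_0>0$. This proves the claim.

The measures $\mu_N(X)=R_N^{-2}\mu(\zeta+R_N\nu X)$ satisfy (S1)–(S3), and their kernels $K_N^{[R_N]}$ satisfy (6.1). By Proposition 10, every subsequence has a further subsequence along which $K_N^{[R_N]}\to\mathcal K^c$ with $0<c<\infty$. Evaluating at the origin gives $R_N/\rho_N\to c^\gamma$. By (2.2), $K_N^{[\rho_N]}\to\mathcal K_{\alpha,0}$ along that subsequence. Hence the full sequence converges, and $\rho_N\asymp R_N\to0$. ∎

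### Proof of Theorem 1(b)

The terms with $s=\infty$ are covered by Theorem 2. So assume that $s<\infty$ and $s/N\to\infty$.

We first show that $K_{N,s}^{[\delta_s]}\to0$ locally uniformly. By Lemma 8, $sg(\zeta+\delta_s\nu z)\to h(z)$. Hence the norm-one polynomials for this rescaled weight form a normal family. Lemma 9(1), with $t=2$ and $\sigma=\varepsilon s$, shows that any limit $f$ satisfies
$$\int|f|^2e^{-2\varepsilon h}dA\le C/\varepsilon\qquad(0<\varepsilon\le1).$$
Taking $\varepsilon=R^{-1/\gamma}$ gives $\int_{B_R}|f|^2dA\le CR^{1/\gamma}$, so $f$ is a polynomial. Since $f\in L^2(S)$, it is zero.

We can therefore choose $r_N$, with $r_N/\delta_s\to\infty$ sufficiently slowly, so that
$$\max_{|z-\zeta|=r_N}r_N^2K_{N,s}(z,z)\to0. \tag{6.8}$$
By Lemma 8, $sG(r_N)\to\infty$. Choose $\eta_N$ with $s\eta_N\to\infty$ and $\eta_N/G(r_N)\to0$.

Let $K_N$ be the kernel of $\mathcal P_N$ for the truncated measure $1_{\{g\le\eta_N\}}w_sA$. By Lemma 9(2),
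$$K_N(z,z)/K_{N,s}(z,z)\to1\quad\text{uniformly on }\mathbb C. \tag{6.9}$$

Both estimates (6.7) hold for $K_N$. The first holds because Bernstein–Walsh gives $\|p\|_s^2\le\max_E|p|^2\int e^{-4g}dA$ for $p\in\mathcal P_N$ and $s\ge N+1$. The second holds because the truncated measure dominates $1_EA$.

Define $M_N$ and $R_N$ as in the preceding proof. Then $R_N\to0$. Since $M_N(R_N)>0$, (6.8) and (6.9) give $R_N>r_N$ for large $N$. Thus $\eta_N/G(R_N)\to0$, and Lemma 8 shows that the truncated measures, rescaled by $R_N$, satisfy (S2). Their densities lie between $1_{E^{R_N}}$ and $1$, so (S1) and (S3) follow.

Proposition 10 applies as before, and (6.9) transfers the conclusion to $K_{N,s}$. Finally, $\rho_N\asymp R_N$ gives $sG(\rho_N)\to\infty$. By Lemma 8 and the corner condition, the rescaled weights tend to $1_S$ in $L^1_{\rm loc}$. ∎

## 7. Proof of Corollary 4

Suppose that $\zeta$ is a tangent point with outer normal $\nu$, and that
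$$G(r)\sim|\Phi'(\zeta)|\,r,\qquad\nu=\Phi(\zeta)|\Phi'(\zeta)|/\Phi'(\zeta). \tag{7.1}$$
Then $\delta_N\sim1/(N|\Phi'(\zeta)|)$. By Theorem 3, (1.1) is equivalent to $K_{N,s}^{[\delta_N]}\to\mathcal K_{1,\ell}$.

A Dini-smooth curve is a quasicircle, and $\Phi'$ extends to it continuously and without zeros [P2, Thm. 3.5]. So (7.1) holds uniformly, and Theorem 1(a) gives the first assertion.

Now let $\partial E$ be rectifiable, and put $\Psi=\Phi^{-1}$. By the Riesz–Privalov theory [P2, Ch. 6], $\Psi$ is absolutely continuous on the unit circle and preserves null sets in both directions. At almost every point it has a finite nonzero angular derivative, which agrees with its derivative along the circle. In particular
$$\int_{\partial E}|\Phi'|\,|d\zeta|=2\pi .$$
At such a point, $g(\Psi((1+t)\Phi(\zeta)))=\log(1+t)$ and Lemma 8 give (7.1). Theorem 1(a) now proves the second assertion when $\ell>0$. It also proves it for all $\ell$ when $E$ is a quasidisk.

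It remains to treat $\ell=0$. By Theorem 1(b), it suffices to show that $N^{-2}K_{N,s}(\zeta,\zeta)\to|\Phi'(\zeta)|^2/(2\pi)$ almost everywhere. The lower bound is (5.1). Put
$$\Lambda(\zeta)=\limsup_{N\to\infty}N^{-1}\big(2\pi K_{N,\infty}(\zeta,\zeta)\big)^{1/2}.$$
Then $\Lambda\ge|\Phi'|$ almost everywhere, by (5.1). Since $K_{N,s}\le K_{N,\infty}$ on the diagonal, it is enough to prove
$$\int_{\partial E}\Lambda\,|d\zeta|\le2\pi. \tag{7.2}$$

Let $F$ map the unit disc conformally onto $\operatorname{int}E$. For $|x|=1$ let $C_x$ be the convex hull of $\overline B_{1/2}\cup\{x\}$. By Egorov's theorem there are closed subsets $X$ of the circle, of measure arbitrarily close to $2\pi$, such that $F'(w)\to F'(x)\ne0$ as $w\to x$ in $C_x$, uniformly for $x\in X$.

The set $Y=\bigcup_{x\in X}C_x$ is a closed Lipschitz domain. On it, $F$ is injective and $F'$ is continuous and zero-free, so $F$ is bi-Lipschitz on $Y$. Thus $E'=F(Y)\subset E$ is a closed quasidisk with rectifiable boundary, and $F(X)\subset\partial E'$.

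The diagonal of the area kernel of $E'$ dominates that of $E$. By the quasidisk case, $\Lambda\le|\Phi_{E'}'|$ almost everywhere on $F(X)$. Therefore
$$\int_{F(X)}\Lambda\,|d\zeta|\le\int_{\partial E'}|\Phi'_{E'}|\,|d\zeta|=2\pi .$$
Letting the measure of $X$ tend to $2\pi$ proves (7.2). ∎
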